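\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}\newtheorem{remark}{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}

\title{The Exchange Rate between Maximal $(\alpha,\beta)$-Leakage and Local Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Maximal $(\alpha,\beta)$-leakage places maximal leakage, local R\'enyi differential privacy (LRDP) and local differential privacy (LDP) in one family. We determine how much statistical power each member has relative to LDP, over all tasks at once. For $\beta\le\alpha$, let $b=\beta(1-1/\alpha)$. We show that every sequentially interactive protocol with $n$ users of bounded $(\alpha,\beta)$-leakage can be simulated by a pure LDP protocol with $n^{\max\{1,2/b\}}$ users, up to polylogarithmic factors. The simulation reproduces the law of the whole transcript for every data distribution, and its cost does not depend on any alphabet size. The exponent is optimal for all $\alpha$ and $\beta$. In particular, LRDP has the same power as pure LDP if and only if its order is at least three, and maximal R\'enyi leakage has the same power as pure LDP if and only if its order is at least two. We also find the optimal exponent when the target is one-bit communication, or maximal R\'enyi leakage of any order.
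\end{abstract}

\section{Introduction}
\IEEEPARstart{W}{hat} does an analyst gain when a privacy requirement is relaxed? A designer who collects data from mistrustful users can bound their exposure by local differential privacy (LDP)~\cite{KLNRS,DJW}, by its R\'enyi variant (LRDP)~\cite{Mironov}, or by a guessing measure such as maximal leakage~\cite{IWK} or maximal $\alpha$-leakage~\cite{Liao}. Gilani, Kurri, Kosut and Sankar~\cite{GKKS} showed that these are special cases of one quantity, maximal $(\alpha,\beta)$-leakage. Their motivation was the difficulty of choosing among the measures, and they proposed the family as a setting for privacy-utility tradeoffs.

To make that choice, one needs to know how many users each relaxation saves. Inequalities between the measures do not settle this. They compare two guarantees of the same mechanism, and a mechanism with small R\'enyi leakage may have an arbitrarily large LDP parameter. A designer who must meet the stricter requirement is free to use a different protocol. We therefore ask how many LDP users are needed to do everything that $n$ users of bounded $(\alpha,\beta)$-leakage can do.

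The answer depends on a single number,
\begin{equation}\label{eq:b}
b=\beta\left(1-\frac1\alpha\right).
\end{equation}
If $b\ge2$, the relaxation saves at most a polylogarithmic factor, whatever the task. If $b<2$, then $n$ relaxed users can be worth $n^{2/b}$ LDP users, and never more, up to such a factor.

\subsection{Main Contributions}
\begin{itemize}
\item We simulate any $n$-user protocol of bounded $(\alpha,\beta)$-leakage by a pure LDP protocol with $n^{\max\{1,2/b\}}\,\mathrm{polylog}(n)$ users, each sending one bit (Theorem~\ref{thm:sim}). The simulator does not depend on the task or on the data distribution.
\item We give a task that shows the exponent to be optimal (Theorem~\ref{thm:conv}). When $b\le2$, the same task shows that our dependence on a large leakage budget is optimal.
\item We extend both results to targets that bound maximal R\'enyi leakage of order $\lambda\in[1,2]$, where the exponent is $\max\{1,\lambda/b\}$. The case $\lambda=1$ covers one-bit communication.
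\item We deduce sharp thresholds for the known measures (Corollary~\ref{cor:exp}). Lower bounds for pure LDP transfer to LRDP with only polylogarithmic loss, for all tasks, exactly when the order is at least $3$. Lower bounds for one-bit protocols do so exactly when the order is at least $2$.
\end{itemize}

\subsection{Related Work}
Optimal conversions from R\'enyi guarantees to other guarantees of the same mechanism are given in~\cite{Asoodeh,Riess}. Duchi and Rogers~\cite{DR} and Duchi and Ruan~\cite{DRuan} proved estimation lower bounds that remain valid under relaxations of LDP, including LRDP of order $2$. Theorem~\ref{thm:conv} shows that, for general tasks, order $2$ can be quadratically more powerful than LDP.

The closest results are the general transformations between local protocols. Kasiviswanathan \emph{et al.}~\cite{KLNRS} proved that LDP and statistical queries are polynomially equivalent, and Bassily and Smith~\cite{BS} reduced LDP messages to one bit. Bun, Nelson and Stemmer~\cite{BNS} and Cheu \emph{et al.}~\cite{Cheu} turned $(\eps,\delta)$-LDP into pure $O(\eps)$-LDP when $\delta\ll1/n$. Acharya, Canonne and Tyagi~\cite{ACT} simulated a sample from short messages, and Joseph \emph{et al.}~\cite{JMNR} compared kinds of interaction. These transformations work message by message. For LRDP of order $\alpha$, reaching $\delta\ll1/n$ requires $\eps\approx(\log n)/(\alpha-1)$, and lowering this budget costs a factor exponential in it. That route thus loses a power of $n$ at every finite order. In the central model, Blanc, Pires and Pitassi~\cite{BPP} proved a polynomial equivalence among privacy notions that obey certain axioms.

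We avoid the loss by correcting long stretches of the transcript at once. Rejection sampling on blocks of a protocol tree comes from interactive compression~\cite{BBCR,BM}. We also borrow the layering of unbounded statistical queries~\cite{Feldman}, importance sampling from a finite list~\cite{CD}, random truncation of a series~\cite{Lyne}, and dyadic counters~\cite{DNPR}. The converse uses a paired family of distributions as in~\cite{Paninski}. The main new ingredient is a recursion that attaches each range of likelihood ratios to its own block length (Proposition~\ref{prop:block}).

\subsection{Organization of the Paper}
Section~\ref{sec:def} recalls the measures and fixes the model. Section~\ref{sec:main} states the theorems and the two propositions behind the simulation. Section~\ref{sec:cases} specializes them to known measures. Proofs are collected in the appendices.

\emph{Notation.} Alphabets are finite and of arbitrary size, and $\log$ is natural. For a distribution $P$ on $\cX$, a function $f$ and a channel $W$, we write $Pf=\sum_xP(x)f(x)$ and $(PW)(y)=\sum_xP(x)W(y|x)$. We put $[k]=\{1,\dots,k\}$ and $(a)_+=\max\{a,0\}$. A dyadic interval is a set $\{i2^e+1,\dots,(i+1)2^e\}$ with integers $i,e\ge0$. Constants in $O(\cdot)$ depend only on $\alpha$ and $\beta$.

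\section{Overview of Leakage Measures and Local Protocols}\label{sec:def}
We take the computable form of the measure as its definition.

\begin{definition}[Maximal $(\alpha,\beta)$-leakage {\cite[Theorem~1]{GKKS}}]
Let $1\le\beta\le\alpha\le\infty$ with $\alpha>1$ and $\beta<\infty$, and let $b$ be as in \eqref{eq:b}. For a channel $W$,
\begin{equation}\label{eq:def}
\cL_{\alpha,\beta}(W)=\frac1b\log\,\sup_{P,\tilde P}\ \sum_y(PW)(y)^{1-\beta}\Big(\sum_x\tilde P(x)W(y|x)^\alpha\Big)^{\beta/\alpha}.
\end{equation}
For $\alpha=\infty$ the last factor is $\max_xW(y|x)^\beta$. For $\alpha=\beta=\infty$ we set $b=\infty$, and $\cL_{\infty,\infty}(W)=\max_{x,x',y}\log\frac{W(y|x)}{W(y|x')}$ is the LDP parameter.
\end{definition}

By convexity, $P$ in \eqref{eq:def} can be restricted to point masses, which gives the form stated in~\cite{GKKS}. The measure is non-decreasing in $\beta$~\cite[Theorem~2]{GKKS}. It equals maximal $\alpha$-leakage for $\beta=1$, LRDP of order $\alpha$ for $\beta=\alpha$, and maximal R\'enyi leakage of order $\beta$ for $\alpha=\infty$. For $\beta>\alpha$ it is a constant multiple of $\cL_{\beta,\beta}$~\cite[Proposition~1]{GKKS}, so the restriction $\beta\le\alpha$ loses nothing.

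Maximal $\alpha$-leakage is the R\'enyi capacity of order $\alpha$, which equals the R\'enyi radius~\cite{Csiszar}:
\begin{equation}\label{eq:radius}
\cL_{\alpha,1}(W)=\min_R\max_xD_\alpha\big(W(\cdot|x)\,\|\,R\big).
\end{equation}
For $\alpha=\infty$ the minimizer is $R(y)\propto\max_xW(y|x)$.

\begin{definition}[Protocol]
Users $1,\dots,n$ hold independent samples from an unknown distribution $P$. They speak once each, in order. A user passes her sample through a channel that is determined by public randomness and the earlier messages. The transcript consists of the public randomness and all messages, and the output is a function of it. The protocol satisfies $\cL_{\alpha,\beta}\le\eps$ if every channel that it can use does. It is $\eps$-LDP if it satisfies $\cL_{\infty,\infty}\le\eps$.
\end{definition}

This is the usual sequentially interactive local model. A \emph{task} is a family of distributions, each with a set of correct outputs. A protocol solves a task with probability $p$ if its output is correct with probability at least $p$ under every distribution in the family.

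\section{The Exchange Rate between Leakage Measures}\label{sec:main}
\subsection{Simulation and Converse}
\begin{theorem}\label{thm:sim}
Let $1\le\beta\le\alpha\le\infty$ with $\alpha>1$. There is a constant $C=C(\alpha,\beta)$ with the following property. Let $\lambda\in[1,2]$, $\eps_0>0$ and $\eps,\gamma\in(0,1]$, and put
\[
\kappa=\max\{1,\lambda/b\},\qquad N=2+\frac{ne^{\eps_0}}{\gamma\eps}.
\]
For every $n$-user protocol $\Pi$ with $\cL_{\alpha,\beta}\le\eps_0$, there is a protocol $\Pi'$ with at most
\begin{equation}\label{eq:m}
m=\frac{Ce^{\lambda\eps_0}}{\gamma\eps^2}\Big(\frac n\gamma\Big)^{\kappa}\log^CN
\end{equation}
users such that:
\begin{enumerate}
\item each user sends one bit, and $\Pi'$ satisfies $\cL_{\infty,\lambda}\le\eps$;
\item if $\lambda=2$, then $\Pi'$ is $\eps$-LDP;
\item for every $P$, the output of $\Pi'$ is within total variation distance $\gamma$ of the transcript of $\Pi$.
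\end{enumerate}
\end{theorem}
Appendix~\ref{app:sim} contains the proof.

For the converse we use the task $\mathcal T_d$ of naming one point of an unknown support. Let $\cX=[d]\times\{\pm1\}$. For $u\in\{\pm1\}^d$, let $P_u$ be uniform on $\{(j,u_j):j\in[d]\}$. The correct outputs for $P_u$ are the points of its support.

\begin{theorem}\label{thm:conv}
Let $\alpha$ and $\beta$ be as above, with $\beta<\infty$.
\begin{enumerate}
\item If $n\ge3$ and $3\cdot20^\beta(2d)^b\le n(e^{b\eps_0}-1)$, then a non-interactive $n$-user protocol with $\cL_{\alpha,\beta}\le\eps_0$ solves $\mathcal T_d$ with probability $0.9$.
\item For $\lambda\in[1,2]$, every protocol with $\cL_{\infty,\lambda}\le\eps$ that solves $\mathcal T_d$ with probability $0.7$ has more than
\[
\frac{e^{-\lambda\eps}}{100}\Big(\frac{d}{\lceil\log_2(100d)\rceil}\Big)^{\lambda}
\]
users. With $\lambda=2$, this applies to every $\eps$-LDP protocol.
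\end{enumerate}
\end{theorem}
This is proved in Appendix~\ref{app:conv}. When $\eps_0$ is bounded away from zero, part 1 allows $d$ of order $e^{\eps_0}n^{1/b}$. Part 2 then requires $e^{\lambda\eps_0}n^{\lambda/b}$ users up to logarithms, which matches \eqref{eq:m} for $b\le\lambda$ and fixed $\eps,\gamma$.

\begin{remark}
The exponent has a simple reading. A message whose likelihood ratio exceeds $t$ is sent by about one user in $t^b$, and imitating it costs about $t^2$ LDP bits. This suggests a total of $nt^{2-b}$, maximized over $1\le t\le n^{1/b}$. However, every user has some chance of sending such a message, and the simulator cannot see which users do. It must pay $t^2$ only once per $t^b$ users and still get the joint law right. The next two propositions accomplish this.
\end{remark}

\subsection{From Messages to Estimates}
An \emph{estimate} of a function $g:\cX\to[0,\infty)$ is a fresh random variable that has mean $Pg$ and always lies within $1/20$ of $Pg$. A request for an estimate is \emph{legal} if $Pg\le1/2$. The range of $g$ is not restricted.

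\begin{proposition}\label{prop:step}
Let $\beta<\infty$ and $\cL_{\alpha,\beta}(W)\le\eps_0$. Put $A=e^{b\eps_0}$ and $a=\min\{\alpha,2\}$, and let $D\ge1$ be an integer. There is a procedure, not depending on $P$, that makes an initial random draw, requests estimates and outputs a message. For each $P$, some initial draws can be declared bad so that the following holds, when a bad draw counts as a failure that makes no request.
\begin{enumerate}
\item All requests are legal, and the output is within total variation distance $O\big((e^{\eps_0}2^{-D})^{1-1/a}\big)$ of $PW$.
\item The number of requests has mean $O(D)$. For each integer $\ell\ge1$, it exceeds $2D\ell^2$ with probability at most $D(\ell+1)(37/40)^\ell$.
\item For $t\ge1$, the sum of $P(g-t)_+$ over all requests $g$ has mean $O(DAt^{-b})$.
\item For $t\ge1$ and $x\in\mathrm{supp}(P)$, some request has $g(x)>t$ with probability $O(DAt^{-b})$.
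\end{enumerate}
\end{proposition}
The proof appears in Appendix~\ref{app:step}.

\subsection{Tossing Many Coins at Once}
We will build estimates from coins, and the next definition describes an adaptive sequence of coins.

\begin{definition}[Coin tree]\label{def:tree}
Fix $J\ge1$ and $1\le B_1\le\dots\le B_J$. A coin tree is an infinite binary tree in which the two edges leaving each node are labelled $+1$ and $-1$. Each node $v$ has a level $j(v)\in[J]$ and a function $f_v:\cX\to[0,\infty)$. We require that, for every $j$ and every downward path with at most $2^j$ nodes,
\begin{equation}\label{eq:window}
\sum_{v\text{ on the path}:\ j(v)=j}f_v(x)\le B_j\qquad\text{for all }x.
\end{equation}
\end{definition}

Put $\delta=1/(400J^3)$ and $F_v=Pf_v$. The \emph{weight} of $v$ is $1+2^{j(v)}F_v/\delta$.

A \emph{level-$j$ query} is a function $f:\cX\to[0,B_j]$. An \emph{oracle} answers it with a fresh random variable that has mean $Pf$, lies within $\delta(1+Pf)$ of $Pf$, and has a law determined by $(f,j)$. To \emph{toss} at $v$, we ask the level-$j(v)$ query $f_v$, receive an answer $\tilde F\ge-\delta$, and follow the edge $+1$ with probability $(1+\min\{\tilde F,1\})/2$. If $F_v\le1/2$, then the edge $z$ has probability exactly $(1+zF_v)/2$. The \emph{walk} starts at the root and tosses at every node.

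\begin{proposition}\label{prop:block}
There is an algorithm that knows the coin tree, accesses $P$ only through the oracle, and returns a node $w$ with the following properties.
\begin{enumerate}
\item The node $w$ can be coupled with the walk so that $w$ lies on the walk and the nodes before $w$ have total weight at least $2^J$.
\item If a level-$j$ query has price $c_j$, with $c_1\le\dots\le c_J$, then the expected total price is $O\big(J\sum_j2^{J-j}c_j\big)$.
\end{enumerate}
\end{proposition}
Thus the price $c_j$ is paid about $2^{J-j}$ times, although the simulated walk may pass through on the order of $2^J$ nodes of level $j$. We prove this in Appendix~\ref{app:block}.

\section{Consequences for Known Leakage Measures}\label{sec:cases}
Fix budgets $\eps_0>0$ and $\eps\in(0,1]$ for a source and a target constraint. Their \emph{exchange exponent} is the infimum of all $k$ with the following property: there is a constant $c$ such that every task solved with probability $0.9$ by $n$ source users is solved with probability $0.8$ by $cn^k$ target users.

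\begin{corollary}\label{cor:exp}
The exchange exponent from $\cL_{\alpha,\beta}$ to $\cL_{\infty,\lambda}$ is $\max\{1,\min\{\lambda,2\}/b\}$ for every $\lambda\in[1,\infty]$. The exponent to one-bit protocols is $\max\{1,1/b\}$. In particular:
\begin{center}
\normalfont
\begin{tabular}{l|c|c|c}
Source measure & $b$ & To LDP & To one bit\\\hline
LRDP of order $\alpha$ & $\alpha-1$ & $\max\{1,2/(\alpha-1)\}$ & $\max\{1,1/(\alpha-1)\}$\\
Maximal R\'enyi leakage of order $\beta$ & $\beta$ & $\max\{1,2/\beta\}$ & $1$\\
Maximal $\alpha$-leakage & $1-1/\alpha$ & $2\alpha/(\alpha-1)$ & $\alpha/(\alpha-1)$\\
Maximal leakage & $1$ & $2$ & $1$
\end{tabular}
\end{center}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:sim} with $\gamma=0.1$ gives the upper bounds, and Theorem~\ref{thm:conv} gives the lower bound $\min\{\lambda,2\}/b$. Here we use that $\cL_{\infty,2}\le\cL_{\infty,\lambda}\le\cL_{\infty,\infty}$ for $\lambda\ge2$, and that one-bit channels have $\cL_{\infty,1}\le\log2$. The exponent is also at least $1$. Indeed, randomized response estimates the bias of a coin to within a constant multiple of $n^{-1/2}$, which takes a constant multiple of $n$ samples even without privacy.
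\end{proof}

\begin{remark}[Gaussian noise]
Adding $\mathcal N(0,\sigma^2I)$ noise to a vector statistic whose range has Euclidean diameter $\Delta$ gives LRDP of order $3$ with parameter $3\Delta^2/(2\sigma^2)$~\cite{Mironov}. Theorem~\ref{thm:sim} applies to every quantization of such messages. Hence, for bounded $\Delta/\sigma$, any adaptive use of the local Gaussian mechanism can be replaced by pure LDP bits with polylogarithmic overhead, in every dimension.
\end{remark}

\begin{remark}[The case $\alpha=1$]
The condition $\alpha>1$ is necessary. The rows of the channel in Appendix~\ref{app:conv} are within Kullback--Leibler divergence $(3/n)\log(1+18d)$ of each other. A bound on this divergence, or on the smaller $\tau$-Shannon leakage of~\cite{GKKS}, therefore allows $d$ to be exponential in $n$. The gap to LDP is then exponential.
\end{remark}

\section{Conclusion}
In the sequential local model, the largest gain from replacing LDP by maximal $(\alpha,\beta)$-leakage is governed by $b=\beta(1-1/\alpha)$. The curve $b=2$ divides the family into measures that are interchangeable with pure LDP and measures that are polynomially more permissive.

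Several questions remain open. Our simulator is interactive even when the given protocol is not, and \eqref{eq:m} does not improve as $\eps_0\to0$. We have not determined the exponent for general targets with $\alpha<\infty$. We also do not treat protocols in which a user speaks repeatedly, which can be exponentially more powerful even under LDP~\cite{JMR}.

\appendices
\section{Proof of Proposition~\ref{prop:step}}\label{app:step}
Put $\mu=PW$ and $r(x,y)=W(y|x)/\mu(y)$. In the analysis, $x$ ranges over $\mathrm{supp}(P)$, so $W(y|x)=0$ whenever $\mu(y)=0$. Terms of zero mass are omitted from sums.

\textbf{Tail bounds:} We claim that, for $t\ge1$ and every $x$,
\begin{equation}\label{eq:tails}
\sum_y\mu(y)\,P\big(r(\cdot,y)-t\big)_+\le At^{-b},\qquad\sum_y\mu(y)\,r(x,y)^\beta\le A.
\end{equation}
The second bound is \eqref{eq:def} with $\tilde P$ a point mass at $x$. For the first, let $Z(y)$ be the $L^\alpha(P)$ norm of $r(\cdot,y)$. Taking $\tilde P=P$ in \eqref{eq:def} gives $\sum_y\mu(y)Z(y)^\beta\le A$. Since $r(\cdot,y)$ has mean $1$ and $\beta\le\alpha$,
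\[
P\big(r(\cdot,y)-t\big)_+\le\min\{1,Z(y)^\alpha t^{1-\alpha}\}\le Z(y)^\beta t^{-b}.
\]
For $\alpha=\infty$, replace the middle term by the indicator of $Z(y)>t$. This proves \eqref{eq:tails}.

\textbf{The initial draw:} Let $R$ attain the minimum in \eqref{eq:radius}, and let $L=2^D$. Draw $y_1,\dots,y_L$ independently from $R$. For $S\subseteq[L]$ define
\[
w_S(x)=\frac1L\sum_{l\in S}\frac{W(y_l|x)}{R(y_l)},\qquad\nu(S)=Pw_S,\qquad T=\nu([L]).
\]
The draw is bad if $T\notin[3/5,2]$.

The variable $V=\mu(y_1)/R(y_1)$ has mean $1$. By convexity and the monotonicity of R\'enyi divergence in its order, $\E V^a\le e^{(a-1)\eps_0}$. Truncating at $M=(Le^{(a-1)\eps_0})^{1/a}$ gives
\begin{equation}\label{eq:T}
\E|T-1|\le2\,\E[V;V>M]+\sqrt{\E[V^2;V\le M]/L}\le\frac{3M}L=3\Big(\frac{e^{\eps_0}}L\Big)^{1-1/a}.
\end{equation}

\textbf{The procedure:} For a dyadic interval $S\subseteq[L]$ and an integer power $c$ of $2$, define $\mathrm{Try}(S,c)$ as follows. Request an estimate of $w_S/c$.
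\begin{itemize}
\item If it is below $1/5$, reject with probability $1/2$, and otherwise continue with $\mathrm{Try}(S,c/2)$.
\item If it is at least $1/5$, request a second estimate of $w_S/c$. Accept with that probability, reporting the scale $c$, and otherwise reject.
\end{itemize}
Suppose that $\nu(S)\le c/2$. The first branch occurs only if $\nu(S)<c/4$, so the recursive call is legal. The second occurs only if $\nu(S)\ge3c/20$, so the second estimate lies in $[0,1]$. The acceptance probability is exactly $\nu(S)/c$. This is clear if $\nu(S)=0$. Otherwise the recursion has bounded depth, and by induction each branch accepts with this probability.

Start from $S=[L]$ and $c=4$. While $|S|>1$, make trials until one accepts. A trial picks one of the two halves $S'$ of $S$ uniformly and runs $\mathrm{Try}(S',c)$. On acceptance, replace $S$ by $S'$ and $c$ by the reported scale. When $S=\{l\}$, output $y_l$.

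After a good draw, the invariant $3c/20\le\nu(S)\le c/2$ holds throughout, so all requests are legal. The half $S'$ is selected with probability $\nu(S')/\nu(S)$, whatever the scale. Hence each dyadic $S$ is reached with probability $\nu(S)/T$.

The random measure $\hat\mu(y)=\sum_{l:y_l=y}\nu(\{l\})$ has mean $\mu$ and mass $T$, and after a good draw the output has law $\hat\mu/T$. After a bad draw, both $1$ and $T$ are at most $\frac52|T-1|$. The output is therefore within $O(\E|T-1|)$ of $\mu$, and \eqref{eq:T} gives part 1.

A trial accepts with probability $\nu(S)/(2c)\ge3/40$. It makes more than $\ell$ calls to $\mathrm{Try}$ with probability at most $2^{-\ell}$, and each call makes at most two requests. Since there are $D$ stages, part 2 follows.

\textbf{Counting requests:} Fix a good draw and a half $S'$ of $S$. Given that $S$ is reached with scale $c$, the expected number of trials on $S'$ is $c/\nu(S)$. Each reaches a scale $c'$ with probability at most $c'/c$. The expected number of calls $\mathrm{Try}(S',c')$ is thus at most $c'/T\le2c'$. Such calls occur only for $c'\ge2\nu(S')$.

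The proper dyadic subintervals of $[L]$ form $D$ partitions of $[L]$. For convex $\phi\ge0$, Jensen's inequality on each partition gives
\begin{equation}\label{eq:jensen}
\E\sum_S\nu(S)\,\phi\Big(\frac{w_S(x)}{\nu(S)}\Big)\le D\,\E\sum_l\nu(\{l\})\,\phi\big(r(x,y_l)\big)=D\sum_y\mu(y)\,\phi\big(r(x,y)\big).
\end{equation}
The $i$th smallest admissible scale for $S$ is at least $2^i\nu(S)$. By \eqref{eq:jensen} and \eqref{eq:tails}, the mean in part 3 is at most
\[
4\,\E\sum_S\sum_{c\ge2\nu(S)}P(w_S-tc)_+\le4\sum_{i\ge1}\E\sum_SP\big(w_S-2^it\,\nu(S)\big)_+\le4DA\sum_{i\ge1}(2^it)^{-b}.
\]
For part 4, consider the admissible scales with $w_S(x)>tc$. They exist only if $w_S(x)>t\nu(S)$, and they sum to at most $2w_S(x)/t$. Their sum is therefore at most $2t^{-\beta}\nu(S)(w_S(x)/\nu(S))^\beta$. By \eqref{eq:jensen} and \eqref{eq:tails}, the probability in part 4 is at most $4DAt^{-\beta}\le4DAt^{-b}$. \hfill$\square$

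\section{Proof of Proposition~\ref{prop:block}}\label{app:block}
For $0\le j\le J$, let $\pi_j$ be the walk that tosses at nodes of level at most $j$ and uses a fair coin elsewhere. Let $\pi_j(w|v)$ be the probability that it visits $w$ when started at $v$. The weight of the path from $v$ to $w$ is the total weight of its nodes other than $w$. Put $\eta=1/(4J)$.

\textbf{The algorithm:} $\mathrm{Block}_0(v)$ returns a uniformly random child of $v$. For $j\ge1$, $\mathrm{Block}_j(v)$ repeats Steps 1--3, called an attempt, until one is accepted.
\begin{enumerate}
\item \emph{Propose.} Run $\mathrm{Block}_{j-1}$ from $v$, and again from the returned node. This gives a path $v=v_1,\dots,v_{k+1}$ with $k\le2^j$ and edge labels $z_1,\dots,z_k$. Put $f_i=f_{v_i}$ if $v_i$ has level $j$, and $f_i=0$ otherwise. Let $F_i=Pf_i$.
\item \emph{Cut.} A dyadic interval $I\subseteq[k]$ is \emph{flagged} if the answer to the query $\sum_{i\in I}f_i$ exceeds $4\delta(J+1-\log_2|I|)$. If no interval is flagged, put $h=k$. Otherwise let $i^*$ be the least right endpoint of a flagged interval, put $h=i^*-1$, and call the attempt \emph{cut}.
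\item \emph{Test.} Draw $s\ge1$ with probability $2^{-s}$. Colour the elements of $[h]$ independently and uniformly with $s$ colours. For each colour $c$, query the sum of the $f_i$ of colour $c$ with $z_i=+1$, and the sum of those with $z_i=-1$. Let $G_c$ be the first answer minus the second. Accept with probability $\Lambda/(1+\eta)$, where
\[
\Lambda=1+\frac{(2s)^s}{s!}\prod_{c=1}^sG_c.
\]
\item \emph{Return.} If the accepted attempt was not cut, return $v_{h+1}$. Otherwise take one fresh step of $\pi_j$ from $v_{h+1}$ and return the node reached.
\end{enumerate}
By \eqref{eq:window}, the queries in Steps 2 and 3 are level-$j$ queries. The algorithm of the proposition is $\mathrm{Block}_J$ run from the root.

\textbf{Properties of the cut:} Write $F(I)=\sum_{i\in I}F_i$. The accuracy of the oracle implies that $F(I)>\delta$ if $I$ is flagged, and that $F(I)\le10J\delta$ if it is not. The set $[h]$ is a disjoint union of at most $J$ unflagged dyadic intervals, so
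\begin{equation}\label{eq:small}
F([h])\le10J^2\delta.
\end{equation}
Suppose that $I$ is flagged at threshold $\theta$, and note that $\theta\le1$. If the dyadic parent of $I$ lies in $[k]$, then its answer exceeds
\[
(1-\delta)\frac{\theta-\delta}{1+\delta}-\delta\ge\theta-4\delta,
\]
so the parent is flagged too. Step 2 can therefore be carried out with at most $3j$ queries. We test the maximal dyadic subintervals of $[k]$ from left to right. From the first flagged one, we descend to the leftmost flagged child for as long as there is one. The result has the same law as if every interval had been queried independently.

\textbf{Properties of the test:} By \eqref{eq:small}, $|G_c|\le13J^2\delta$. Since $s^s/s!\le e^s$, we get $|\Lambda-1|\le(26eJ^2\delta)^s\le\eta$, so the acceptance probability is well defined. The answers are independent and unbiased. Moreover, $s$ distinct indices receive the colours $1,\dots,s$ in a prescribed order with probability $s^{-s}$. Hence
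\begin{equation}\label{eq:ratio}
\E\Lambda=1+\sum_{s\ge1}\ \sum_{i_1<\dots<i_s\le h}\ \prod_{c=1}^sz_{i_c}F_{i_c}=\prod_{i\le h}(1+z_iF_i)=\frac{\pi_j(v_{h+1}|v)}{\pi_{j-1}(v_{h+1}|v)}.
\end{equation}
The last equality holds because $F_i\le1/2$ for $i\le h$, and the two walks differ only at nodes of level $j$.

\textbf{The law of the output:} A \emph{stopping rule} at $v$ is a nonnegative function on the subtree rooted at $v$ that sums to $1$ along every infinite downward path from $v$. We prove the following claim by induction on $j$.

\emph{For every $v$ there is a stopping rule $\sigma_{j,v}$ such that $\mathrm{Block}_j(v)$ returns $w$ with probability $\pi_j(w|v)\sigma_{j,v}(w)$. If $\sigma_{j,v}(w)>0$, then the path from $v$ to $w$ has at most $2^j$ edges and weight at least $2^j$.}

The case $j=0$ is immediate. For $j\ge1$, the proposal ends at $w'$ with probability $\pi_{j-1}(w'|v)\sigma'(w')$, where
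\[
\sigma'(w')=\sum_w\sigma_{j-1,v}(w)\,\sigma_{j-1,w}(w')
\]
is again a stopping rule. We may thus generate the proposal by drawing an infinite path $v_1,v_2,\dots$ from $\pi_{j-1}$, and then drawing $k$ with $\Pr[k=i]=\sigma'(v_{i+1})$.

Fix any infinite path from $v$. Draw flags for all dyadic subintervals of $[2^j]$ along it, independently of $k$. Let $i^*$ be the least flagged right endpoint, or $\infty$ if there is none. The attempt is cut exactly when $i^*\le k$. Define
\[
\sigma^{\rm full}(v_{i+1})=\Pr[k=i]\Pr[i^*>i],\qquad\sigma^{\rm cut}(v_i)=\Pr[k\ge i]\Pr[i^*=i].
\]
Neither value depends on the path below its argument. This is because $\Pr[k\ge i]=1-\sum_{l\le i}\sigma'(v_l)$, and the flags inside $[i]$ involve only $v_1,\dots,v_i$. The listed events partition all outcomes, so $\sigma^{\rm full}+\sigma^{\rm cut}$ is a stopping rule.

Step 2 ends with $v_{h+1}=u$ and no cut with probability $\pi_{j-1}(u|v)\sigma^{\rm full}(u)$. It ends with $v_{h+1}=u$ and a cut with probability $\pi_{j-1}(u|v)\sigma^{\rm cut}(u)$. Every node reachable by $\pi_j$ is reachable by $\pi_{j-1}$. By \eqref{eq:ratio}, requiring acceptance replaces $\pi_{j-1}$ by $\pi_j/(1+\eta)$ in both expressions. Summing over $u$ shows that an attempt is accepted with probability exactly $1/(1+\eta)$. After Step 4, the output has the claimed law, with
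\[
\sigma_{j,v}(w)=\sigma^{\rm full}(w)+\sigma^{\rm cut}(\text{parent of }w)\quad\text{for }w\ne v,\qquad\sigma_{j,v}(v)=0.
\]
The returned path has at most $k\le2^j$ edges. Without a cut, it consists of two paths, each of weight at least $2^{j-1}$. With a cut, its weight includes that of a flagged interval $I$, which is at least $2^jF(I)/\delta>2^j$. This proves the claim, and part 1 is the case $j=J$.

\textbf{The price:} Every call makes $1+\eta$ attempts on average, and every attempt makes two calls at the next lower level. The expected total number of attempts by $\mathrm{Block}_j$ is therefore $2^{J-j}(1+\eta)^{J-j+1}\le e^{1/4}2^{J-j}$. Including Step 4, an attempt makes on average at most $3j+5$ queries of its own, all of level at most $j$. This proves part 2. \hfill$\square$

\section{Proof of Theorem~\ref{thm:sim}}\label{app:sim}
We first record a way to make a concentrated variable bounded without changing its mean.

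\begin{lemma}\label{lem:round}
Let $Z$ have mean $z$, with $|Z-z|\le M$ and $\Pr[|Z-z|>d]\le p$. Then there is a variable $\tilde Z$ with mean $z$ such that $|\tilde Z-z|\le d$ and $\Pr[\tilde Z\ne Z]\le p(1+M/d)$.
\end{lemma}
\begin{proof}
Replace $Z$ by $z$ when $|Z-z|>d$. This creates a bias $\xi$ with $|\xi|\le pM$. Then, independently with probability $|\xi|/(|\xi|+d)$, replace the value by $z-d\,\mathrm{sgn}(\xi)$.
\end{proof}

If $\beta=\infty$, we replace $\beta$ by $2$, which preserves both the hypothesis and $\kappa$. It suffices to obtain error $O(\gamma)$ for all $N$ above a constant, since $\gamma$ may be decreased by a constant factor. Below, $\tO(\cdot)$ hides powers of $\log N$, and \emph{negligible} means $N^{-\omega(1)}$, uniformly in $\Pi$ and $P$. Put
\[
\ell=\lceil\log^2N\rceil,\qquad\rho=\min\{b,\lambda\},\qquad t_j=e^{\eps_0}2^{j/\rho}.
\]
Then $\kappa=\lambda/\rho$, and $At_j^{-b}\le2^{-j}$ for $A=e^{b\eps_0}$. Choose $D=O(\log N)$ so that the error in part 1 of Proposition~\ref{prop:step} is at most $1/N$. Let $J$ be the least integer with $2^J\ge(n/\gamma)\log^{C_1}N$, where $C_1$ is a large constant. For large $N$ we have $J\le2\log_2N$, so the factors hidden in \eqref{eq:mass} below do not depend on $C_1$.

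\textbf{Estimates from coins:} Split each request $g$ into layers that sum to $g$:
\[
g^{(1)}=\min\{g,t_1\},\qquad g^{(j)}=\min\{g,t_j\}-\min\{g,t_{j-1}\}\quad(2\le j\le J),\qquad g^{(J+1)}=(g-t_J)_+.
\]
Give each layer $K=(J+1)\ell$ \emph{slots}. For a legal request, a slot of layer $j$ holds an independent $\pm1$ coin with mean $Pg^{(j)}$. The sum of all these coins, divided by $K$, has mean $Pg$. By Hoeffding's inequality, it deviates from $Pg$ by more than $1/20$ with probability at most $2e^{-\ell/800}$. By Lemma~\ref{lem:round}, it equals a true estimate except with negligible probability.

In the \emph{ideal run}, we generate the $n$ messages of $\Pi$ one after another by Proposition~\ref{prop:step}, using these true estimates and stopping at a bad draw. Its output is within $n/N\le\gamma$ of the transcript of $\Pi$. By part 2 of that proposition, it has $\tO(n)$ slots on average, and except with negligible probability each message uses at most $Q=\tO(1)$ slots. By part 3 (or part 2 when $j=1$),
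\begin{equation}\label{eq:mass}
\E\sum_{\text{slots of layer }j}Pg^{(j)}=\tO(n2^{-j}),\qquad1\le j\le J+1.
\end{equation}

Put $B_j=Q\ell t_j$, and fix $x\in\mathrm{supp}(P)$. By part 4, given the past, a message makes a request with $g^{(j)}(x)>0$ with probability $O(D2^{-j})$. (This is trivial for $j=1$.) Among $2^j$ consecutive messages, at least $\ell$ do so with probability at most $(O(D)/\ell)^\ell$, which is negligible. Any $2^j$ consecutive slots belong to at most $2^j$ consecutive messages. A union bound now shows that, except with negligible probability,
\begin{equation}\label{eq:good}
\text{for all }j\le J,\text{ the layer-}j\text{ functions in any }2^j\text{ consecutive slots sum to at most }B_j\text{ at }x.
\end{equation}

\textbf{The coin tree:} Condition on the public randomness of $\Pi$ and on the internal randomness of the procedure in Proposition~\ref{prop:step}. Answer each request by the sum of its coins divided by $K$, clipping acceptance probabilities to $[0,1]$. The coin outcomes so far then determine the next slot, so the slots form a binary tree.

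For a slot $v$ of layer $j\le J$, put $j(v)=j$. Consider the layer-$j$ functions in the last $2^j$ slots up to and including $v$. Put $f_v(x)=g^{(j)}(x)$ if they sum to at most $B_j$ at $x$, and $f_v(x)=0$ otherwise. Slots of layer $J+1$ get level $1$ and $f_v=0$, as do dummy nodes appended after the last message. To check \eqref{eq:window}, look at the last level-$j$ node on the path with $f_v(x)>0$. We have thus built a coin tree, and it does not depend on $P$.

Let $\Delta$ be the sum of $P(g^{(j)}-f_v)$ over the slots of a run. Both $\Delta$ and the total weight of the slots are determined by the sequence of requests. Consider them in the ideal run.
\begin{itemize}
\item By \eqref{eq:mass}, layer $J+1$ contributes $\tO(n2^{-J})$ to $\Delta$ on average.
\item When there are at most $nQ$ slots, the other layers contribute at most $nQt_J$ times the $P$-probability of the set of $x$ that violate \eqref{eq:good}. This has negligible mean.
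\item By \eqref{eq:mass}, the total weight has mean $\tO(n)$.
\end{itemize}
Hence, for $C_1$ large enough,
\begin{equation}\label{eq:two}
\E\min\{1,\Delta\}=O(\gamma),\qquad\Pr[\text{total weight}\ge2^J]=O(\gamma).
\end{equation}

The \emph{coin run} is the ideal run with the coin sums in place of the true estimates. It stops at a bad draw or an illegal request. It agrees with the ideal run except with negligible probability, so it also satisfies \eqref{eq:two}.

Couple the coin run with the walk on the tree, slot by slot. Until the coin run stops we have $F_v\le Pg^{(j)}\le1/2$, so the two coins can be made to differ with probability $P(g^{(j)}-f_v)/2$. Sum these probabilities over the slots at which the running value of $\Delta$ is at most $1$. This shows that the two processes separate with probability at most $\Pr[\Delta>1]+\E\min\{1,\Delta\}=O(\gamma)$.

Consequently, except with probability $O(\gamma)$, the walk produces the transcript of the ideal run and does so with weight below $2^J$. On that event, the node returned by Proposition~\ref{prop:block} lies beyond the last slot and determines this transcript.

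\textbf{Answering queries with users:} To answer a level-$j$ query $f$, ask fresh users to send the bit $1$ with probability $q(1+\theta f(x))$, where
\[
(q,\theta)=\begin{cases}\big(\tfrac14,\ \eps/B_j\big),&\lambda=2,\\[2pt]\big(\tfrac\eps3(1+B_j)^{-\lambda},\ 1\big),&\lambda<2.\end{cases}
\]
In the first case all likelihood ratios are at most $1+\eps$. The channel is then $\eps$-LDP, and so $\cL_{\infty,2}\le\eps$. In the second case the bit $1$ has probability between $q$ and $q(1+B_j)\le\eps/3$, so \eqref{eq:def} gives
\[
e^{\lambda\cL_{\infty,\lambda}}\le q(1+B_j)^\lambda+(1-\eps/3)^{1-\lambda}\le\frac\eps3+\frac1{1-\eps/3}\le e^\eps.
\]
In both cases $\theta\le1$ and $1/(q\theta^2)\le12B_j^\lambda/\eps^2$.

Use $c_j=\lceil\ell/(q\theta^2\delta^2)\rceil$ users. If $\bar Y$ is the average of their bits, answer $(\bar Y/q-1)/\theta$. This is unbiased. By the multiplicative Chernoff bound, it misses $Pf$ by more than $\delta(1+Pf)$ with probability at most $2e^{-c_jq\theta^2\delta^2/3}\le2e^{-\ell/3}$. Its range is polynomial in $N$, so by Lemma~\ref{lem:round} it equals the answer of an oracle except with negligible probability.

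We have $c_j=\tO(e^{\lambda\eps_0}2^{j\kappa}/\eps^2)$ and $\kappa\ge1$. When the oracle is used, Proposition~\ref{prop:block} bounds the expected number of users by
\[
O\Big(J\sum_j2^{J-j}c_j\Big)=\tO\Big(\frac{e^{\lambda\eps_0}2^{J\kappa}}{\eps^2}\Big)=\tO\Big(\frac{e^{\lambda\eps_0}}{\eps^2}\Big(\frac n\gamma\Big)^\kappa\Big).
\]
Let $\Pi'$ run the algorithm with the users' answers, drawing all other randomness publicly. It gives an arbitrary output if it would need more than $m$ users, or if the returned node does not determine a transcript. By Markov's inequality and \eqref{eq:m}, the run with the oracle needs more than $m$ users with probability at most $\gamma$. The protocol makes at most $m=N^{O(1)}$ queries, so using the users' answers in place of the oracle's adds a negligible error. The total error is $O(\gamma)$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}
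\textbf{Upper bound:} Put $k=2d$ and $p=3/n$. Every user applies the channel
\[
W(\bot|x)=1-p,\qquad W(y|x)=p\Big(\frac9{10}\mathbf 1\{y=x\}+\frac1{10k}\Big),\quad y\in\cX.
\]
The output is the first message other than $\bot$. It is correct with probability at least $0.95(1-e^{-3})>0.9$.

For $y\in\cX$ we have $(PW)(y)\ge p/(10k)$, and the $L^\alpha(\tilde P)$ norm of $W(y|\cdot)$ is at most $p(\tilde P(y)^{1/\alpha}+1/k)$. For $\alpha=\infty$, read $\tilde P(y)^{1/\alpha}$ as $1$. Since $\sum_y\tilde P(y)^{\beta/\alpha}\le k^{1-\beta/\alpha}$, the sum in \eqref{eq:def} is at most
\[
1+p(20k)^{\beta-1}\big(k^{1-\beta/\alpha}+k^{1-\beta}\big)\le1+20^\beta pk^b\le e^{b\eps_0}.
\]

\textbf{Lower bound:} Put $A=e^{\lambda\eps}$, $\ell=\lceil\log_2(100d)\rceil$ and $s=d/\ell$. Suppose that the protocol has $m\le s^\lambda/(100A)$ users. Fix $u$ and run the protocol under $P_u$.

Let $W$ be the channel of user $i$, given the past. Put $\mu=P_uW$ and $h(y)=\max_xW(y|x)$, so that $\sum_y\mu(y)^{1-\lambda}h(y)^\lambda\le A$ by \eqref{eq:def}. Call $y$ \emph{large} if $h(y)>s\mu(y)$. Then
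\begin{equation}\label{eq:large}
\sum_{y\text{ large}}\mu(y)\le As^{-\lambda},\qquad\sum_{y\text{ large}}h(y)\le As^{1-\lambda},\qquad\sum_{y\text{ not large}}\frac{h(y)^2}{\mu(y)}\le As^{2-\lambda}.
\end{equation}
By the first bound, some message is large with probability at most $0.01$.

Let $u^j$ be $u$ with coordinate $j$ flipped. The likelihood ratio of the transcript under $P_{u^j}$ against $P_u$ is $\prod_i(1+\xi_i)$, where
\[
\xi_i=\frac{W(Y_i|j,-u_j)-W(Y_i|j,u_j)}{d\,\mu(Y_i)}.
\]
Let $\xi_i'=\xi_i$ if $Y_i$ is not large, and $\xi_i'=0$ otherwise. Then $|\xi_i'|\le1/\ell$. The numerator of $\xi_i$ sums to zero over all messages, so \eqref{eq:large} gives, conditionally on the past,
\[
\E\xi_i'\ge-As^{1-\lambda}/d,\qquad\E(\xi_i')^2\le As^{2-\lambda}/d^2.
\]
Taylor's theorem gives $(1+\xi)^{-\ell}\le1-\ell\xi+12\ell^2\xi^2$ for $|\xi|\le1/\ell$. Therefore
\[
\E\prod_i(1+\xi_i')^{-\ell}\le(1+13As^{-\lambda})^m\le2,
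\]
and $\prod_i(1+\xi_i')<1/2$ with probability at most $2^{1-\ell}\le0.02/d$.

By a union bound, the following holds with probability at least $0.97$ under $P_u$: for every $j$, the transcript is at least half as likely under $P_{u^j}$ as under $P_u$. Hence
\[
\sum_j\Pr\nolimits_u[\text{output}=(j,u_j)]\le0.03+2\sum_j\Pr\nolimits_{u^j}[\text{output}=(j,u_j)].
\]
Average over uniform $u$, and let $\bar p$ be the average success probability. The output $(j,u_j)$ is wrong for $P_{u^j}$, so $\bar p\le0.03+2(1-\bar p)$. Thus $\bar p<0.7$. \hfill$\square$

\end{document}
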